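\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}

\title[Orthotropic functionals: a short proof]{A short proof of Lipschitz regularity\\ for orthotropic functionals\\ with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bousquet and Brasco proved that bounded local minimizers of the orthotropic functional with arbitrary exponents $2\le p_1\le\dots\le p_N$ are locally Lipschitz. We give a short proof of their theorem, based on one rescaling, two test functions and a first order differential inequality. It requires no iteration and yields an explicit gradient bound.
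\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}

This note is about the boundedness of the gradient for minimizers of
\[
\mathfrak{F}_{\mathbf{p}}(u,\Omega')=\sum_{i=1}^N \frac{1}{p_i}\,\int_{\Omega'} |u_{x_i}|^{p_i}\,dx,\qquad \Omega'\Subset\Omega,
\]
where $\Omega\subset\mathbb{R}^N$ is open and $\mathbf{p}=(p_1,\dots,p_N)$. We take $N\ge 2$, since in one dimension minimizers are locally affine. Two difficulties meet here. The functional is {\it orthotropic}: ellipticity in the direction $x_i$ is lost wherever $u_{x_i}$ vanishes and $p_i>2$, however large $|\nabla u|$ may be. It also has {\it nonstandard growth}, since the exponents may differ.
\par
Our definitions are those of \cite{BB2}. For an open set $E$, the space $W^{1,\mathbf{p}}(E)$ consists of the functions $u\in L^1(E)$ with $u_{x_i}\in L^{p_i}(E)$ for all $i$, and $W^{1,\mathbf{p}}_0(E)=W^{1,\mathbf{p}}(E)\cap W^{1,1}_0(E)$. A {\it local minimizer} is a function $U\in W^{1,\mathbf{p}}_{\rm loc}(\Omega)$ such that
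\[
\mathfrak{F}_{\mathbf{p}}(U,\Omega')\le \mathfrak{F}_{\mathbf{p}}(U+\varphi,\Omega'),\qquad \mbox{ for all open } \Omega'\Subset\Omega \mbox{ and all } \varphi\in W^{1,\mathbf{p}}_0(\Omega').
\]

\subsection{Main result}

We give a new proof of \cite[Theorem 1.1]{BB2}, in the following quantitative form.

\begin{teo}
\label{teo:main}
Assume $2\le p_1\le\dots\le p_N$. Every local minimizer $U\in W^{1,\mathbf{p}}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ of $\mathfrak{F}_{\mathbf{p}}$ satisfies $\nabla U\in L^\infty_{\rm loc}(\Omega)$. More precisely, there is $C=C(N,p_N)>0$ such that
\begin{equation}
\label{main}
\max_{1\le i\le N}\|U_{x_i}\|^{p_i}_{L^\infty(B_{R/2}(x_0))}\le C\,\max_{1\le i\le N}\left(\frac{\|U\|_{L^\infty(B_{2R}(x_0))}}{R}\right)^{p_i},
\end{equation}
whenever $B_{2R}(x_0)\Subset\Omega$.
\end{teo}

\begin{oss}[$L^\infty$ assumption]
For widely spread exponents the boundedness of $U$ has to be assumed, because of the unbounded minimizers found by Giaquinta \cite{Gia} and Marcellini \cite{Ma}.
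\end{oss}

\begin{oss}[Comparison with previous proofs]
Before \cite{BB2}, Lipschitz regularity was known for $p_1\ge 4$ and $p_N<2\,p_1$ \cite{UU}, for $N=2$ \cite{BLPV}, for equal exponents \cite{BBLV, De}, and for continuous solutions with $p_N<p_1+1$ \cite{De2}. The general statement also appears in \cite{Li}, with a proof which is questioned in the Introduction of \cite{BB2}.
\par
The proof of Bousquet and Brasco has two parts. A Moser iteration, fed by a finite chain of Caccioppoli inequalities, bounds $\nabla U$ in terms of a high Lebesgue norm. This norm is then estimated by a nested recursion, which improves the integrability of the components $U_{x_i}$ one at a time. The recent extension of \cite{BBLV} to Orlicz growth by Lee, Ok and Stroffolini \cite{LOS} follows the scheme of the first part. For sub-quadratic exponents, which we do not consider, see \cite{BBL}.
\par
The only other approach to arbitrary exponents $p_i\ge 2$ that we know of is due to Byun and Kim \cite{BK}. They treat continuous viscosity solutions of a wider class of fully nonlinear equations. They run the Ishii--Lions method twice, first for a H\"older estimate and then for the Lipschitz one, using an anisotropic distance and an anisotropic form of the Ishii--Lions matrix lemma.
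\par
The proof below needs no intermediate regularity result, such as higher integrability or H\"older continuity. It uses neither iteration nor doubling of variables.
\end{oss}

\subsection{Structure of the proof}

By a routine approximation, it is enough to estimate $C^2$ solutions $u$ of a nondegenerate equation. There are two steps.
\begin{itemize}
\item[{\bf A.}] {\it Normalization.} We pick a point where $\max_i |u_{x_i}|^{p_i}$ is at least half of its supremum $\lambda$ over a neighborhood. Around it we dilate the variable $x_i$ in proportion to $\lambda^{1/p_i}$. This gives a solution $w$ on the unit ball with $|w_{x_i}|\le 1$ for all $i$, and $w_{x_k}(0)\ge 1/2$ for some $k$. The coefficients $a_i$ of the differentiated equation are now bounded above, and $a_k$ is bounded below where $w_{x_k}>1/4$. Nothing else about the exponents is needed in the next step.
\vskip.2cm
\item[{\bf B.}] {\it Such a function $w$ cannot be uniformly small.} Consider the truncation
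\[
v=(w_{x_k}-|x|^2-t)_+,\qquad t\ge \frac14.
\]
It has compact support, so no cut-off is needed. The equation for $w_{x_k}$ controls $w_{x_kx_j}$ only with the degenerate weight $a_j$. But the equation for $w_{x_j}$, tested with $w_{x_j}\,v^2$, controls the same derivative with the good weight $a_k$. Thus the whole gradient of $v^2$ is estimated, and Sobolev's inequality bounds $\int v\,dx$ from below for $t=1/4$. An integration by parts bounds it from above in terms of $\|w\|_{L^\infty}$.
\end{itemize}
In the original variables, the lower bound on $\|w\|_{L^\infty}$ is an upper bound on $\lambda$.
\par
The ingredients have known ancestors. Testing the equation for one derivative with a function of another is the idea of \cite{BB1, BBLV}, and it is central in \cite{BB2}. The integration by parts which brings in the $L^\infty$ norm is used in \cite{DiB, Ch, BFZ, BB2}. Truncating a derivative at levels comparable to the supremum of the gradient is familiar from the $p-$Laplacian \cite{DiB}, and replacing De Giorgi's iteration by a differential inequality is classical, see \cite[Chapter 2, Lemma 5.1]{LU}. Anisotropic dilations appear for instance in \cite{DGV, BK}. The choice of the point is a standard device in blow-up arguments, compare the doubling lemma of \cite{PQS}. Our contribution is to normalize first, and to observe that a single truncation then does all the remaining work.

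\subsection{Plan of the paper}
Section \ref{sec:prel} sets up the approximation. Step {\bf B.} occupies Sections \ref{sec:cacc} and \ref{sec:lower}, and step {\bf A.} is carried out in Section \ref{sec:lip}. We pass to the limit in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:prel}

We write $B_r$ for the open ball of radius $r$ centered at the origin, and $\mathrm{Lip}_c(B_r)$ for the Lipschitz functions with compact support in $B_r$. Besides the weak maximum principle, we use two textbook results. The first is Sobolev's inequality
\begin{equation}
\label{sobolev}
\|\psi\|_{L^{N/(N-1)}(B_1)}\le C_N\,\sum_{j=1}^N\int_{B_1}|\psi_{x_j}|\,dx,\qquad \psi\in \mathrm{Lip}_c(B_1).
\end{equation}
The second is the solvability of smooth nondegenerate problems. It is used only for existence, with no accompanying estimate.

\begin{teo}
\label{teo:classical}
Let $f\in C^\infty(\mathbb{R}^N)$ have a positive definite Hessian at every point, and let $\phi\in C^\infty(\overline{B_R})$. There exists $u\in C^2(\overline{B_R})$ such that $\operatorname{div}\nabla f(\nabla u)=0$ in $B_R$ and $u=\phi$ on $\partial B_R$.
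\end{teo}

This is a case of \cite[Theorem 11.5]{GT}, because smooth data on a sphere satisfy the bounded slope condition (see \cite{Ha}).
\par
From now on $U$ is as in Theorem \ref{teo:main}. After a translation we have $x_0=0$, so that $B_{2R}\Subset\Omega$. For $0<\varepsilon<R$, let $U_\varepsilon\in C^\infty(\overline{B_R})$ be the standard mollification of $U$ at scale $\varepsilon$, and set
\[
g_{i,\varepsilon}(t)=\frac{1}{p_i}\,\big(\varepsilon^{2/p_i}+t^2\big)^{\frac{p_i}{2}},\qquad t\in\mathbb{R}.
\]
Differentiating twice and using $p_i\ge 2$, we find
\begin{equation}
\label{gsecond}
\big(\varepsilon^{2/p_i}+t^2\big)^{\frac{p_i-2}{2}}\le g''_{i,\varepsilon}(t)\le (p_i-1)\,\big(\varepsilon^{2/p_i}+t^2\big)^{\frac{p_i-2}{2}}.
\end{equation}
Hence Theorem \ref{teo:classical} provides $u_\varepsilon\in C^2(\overline{B_R})$ with
\begin{equation}
\label{EL}
\sum_{i=1}^N \Big(g'_{i,\varepsilon}\big((u_\varepsilon)_{x_i}\big)\Big)_{x_i}=0\ \mbox{ in } B_R,\qquad u_\varepsilon=U_\varepsilon\ \mbox{ on }\partial B_R.
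\end{equation}
Multiply the equation by $\psi_{x_j}$, with $\psi\in C^\infty_0(B_R)$, and integrate by parts twice. This gives
\begin{equation}
\label{differentiated}
\sum_{i=1}^N\int_{B_R} g''_{i,\varepsilon}\big((u_\varepsilon)_{x_i}\big)\,(u_\varepsilon)_{x_ix_j}\,\psi_{x_i}\,dx=0,\qquad j=1,\dots,N.
\end{equation}
By approximation, the same holds for every $\psi\in\mathrm{Lip}_c(B_R)$.

\begin{lm}[Uniform bound and convergence]
\label{lm:approx}
We have $\|u_\varepsilon\|_{L^\infty(B_R)}\le \|U\|_{L^\infty(B_{2R})}$. Moreover, along a sequence $\varepsilon\to 0$, each $(u_\varepsilon)_{x_i}$ converges to $U_{x_i}$ weakly in $L^{p_i}(B_R)$.
\end{lm}
\begin{proof}
Equation \eqref{EL} reads $\sum_i g''_{i,\varepsilon}((u_\varepsilon)_{x_i})\,(u_\varepsilon)_{x_ix_i}=0$, with coefficients which are continuous and positive on $\overline{B_R}$. The first claim thus follows from the maximum principle.
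\par
By convexity, $u_\varepsilon$ minimizes the regularized energy among functions with the same boundary values. Therefore
\[
\mathfrak{F}_{\mathbf{p}}(u_\varepsilon,B_R)\le \sum_{i=1}^N\int_{B_R} g_{i,\varepsilon}\big((u_\varepsilon)_{x_i}\big)\,dx\le \sum_{i=1}^N\int_{B_R} g_{i,\varepsilon}\big((U_\varepsilon)_{x_i}\big)\,dx.
\]
The last sum tends to $\mathfrak{F}_{\mathbf{p}}(U,B_R)$, since $(U_\varepsilon)_{x_i}\to U_{x_i}$ in $L^{p_i}(B_R)$. So, along a sequence $\varepsilon\to0$, the functions $u_\varepsilon-U_\varepsilon$ converge weakly in $W^{1,2}_0(B_R)$ to some $\varphi$, and their $i-$th derivatives converge weakly in $L^{p_i}(B_R)$. Then $\varphi\in W^{1,\mathbf{p}}_0(B_R)$, and lower semicontinuity gives
\[
\mathfrak{F}_{\mathbf{p}}(U+\varphi,B_R)\le \mathfrak{F}_{\mathbf{p}}(U,B_R).
\]
If $\nabla\varphi\not\equiv 0$, strict convexity yields $\mathfrak{F}_{\mathbf{p}}(U+\varphi/2,B_R)<\mathfrak{F}_{\mathbf{p}}(U,B_R)$, which contradicts the minimality of $U$. Hence $\nabla \varphi\equiv0$.
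\end{proof}

\section{Caccioppoli-type inequalities}
\label{sec:cacc}

In this section and the next we work in the following normalized setting, and integrals are over $B_1$ unless otherwise indicated. We are given an index $k\in\{1,\dots,N\}$, a constant $K\ge 1$, and functions $w\in C^2(\overline{B_1})$ and $a_1,\dots,a_N\in C(\overline{B_1})$ such that
\begin{equation}
\label{H1}
\sum_{i=1}^N\int a_i\,w_{x_ix_j}\,\psi_{x_i}\,dx=0,\qquad \mbox{ for } \psi\in\mathrm{Lip}_c(B_1),\ j=1,\dots,N,
\end{equation}
\begin{equation}
\label{H2}
|w_{x_i}|\le 1\quad\mbox{ and }\quad 0\le a_i\le K,\qquad \mbox{ for } i=1,\dots,N,
\end{equation}
\begin{equation}
\label{H3}
a_k\ge \frac1K\qquad \mbox{ on the set } \left\{w_{x_k}>\frac14\right\}.
\end{equation}
For $t\ge 1/4$ we define
\[
v_t=\big(w_{x_k}-|x|^2-t\big)_+,\qquad A_t=\{x\in B_1\,:\, v_t(x)>0\}.
\]
By \eqref{H2}, we have $0\le v_t\le 1$, and $v_t$ vanishes for $|x|^2\ge 3/4$. In particular $v_t\in\mathrm{Lip}_c(B_1)$. On $A_t$ we have
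\begin{equation}
\label{onA}
w_{x_k}>\frac14,\qquad a_k\ge \frac1K,\qquad (v_t)_{x_i}=w_{x_kx_i}-2\,x_i,
\end{equation}
while $\nabla v_t=0$ almost everywhere outside $A_t$.

\begin{lm}[Weighted inequality]
\label{lm:weighted}
For every $t\ge 1/4$,
\[
\sum_{i=1}^N\int a_i\,|(v_t)_{x_i}|^2\,dx\le 4\,K\,|A_t|.
\]
\end{lm}
\begin{proof}
Call $\mathcal{I}$ the left-hand side. By \eqref{onA}, and by \eqref{H1} with $j=k$ and $\psi=v_t$,
\[
\mathcal{I}=\sum_{i=1}^N\int a_i\,(w_{x_kx_i}-2\,x_i)\,(v_t)_{x_i}\,dx=-2\,\sum_{i=1}^N\int_{A_t} a_i\,x_i\,(v_t)_{x_i}\,dx.
\]
Since $\sum_i a_i\,x_i^2\le K$, the Cauchy--Schwarz inequality gives $\mathcal{I}\le 2\,(K\,|A_t|)^{1/2}\,\mathcal{I}^{1/2}$.
\end{proof}

The equations for the other derivatives allow us to remove the weights.

\begin{prop}[Unweighted inequality]
\label{prop:unweighted}
For every $t\ge 1/4$ and $j=1,\dots,N$,
\begin{equation}
\label{unweighted}
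\int \big|(v_t^2)_{x_j}\big|\,dx\le 12\,K\,|A_t|.
\end{equation}
\end{prop}
\begin{proof}
Take $\psi=w_{x_j}\,v_t^2$ in \eqref{H1}. Using $|w_{x_j}|\le 1$ and the Cauchy--Schwarz inequality, with $\mathcal{I}$ as above we get
\[
\mathcal{J}:=\sum_{i=1}^N\int a_i\,w_{x_ix_j}^2\,v_t^2\,dx=-2\,\sum_{i=1}^N\int a_i\,w_{x_ix_j}\,w_{x_j}\,v_t\,(v_t)_{x_i}\,dx\le 2\,\mathcal{J}^{1/2}\,\mathcal{I}^{1/2}.
\]
Thus $\mathcal{J}\le 16\,K\,|A_t|$, by Lemma \ref{lm:weighted}. We keep only the term $i=k$ of $\mathcal{J}$. Since $a_k\ge 1/K$ on $A_t$,
\[
\int w_{x_kx_j}^2\,v_t^2\,dx\le 16\,K^2\,|A_t|,\qquad\mbox{ and so }\qquad \int_{A_t} |w_{x_kx_j}|\,v_t\,dx\le 4\,K\,|A_t|.
\]
Finally, \eqref{onA} gives $|(v_t^2)_{x_j}|\le 2\,|w_{x_kx_j}|\,v_t+4\,v_t$. The integral in \eqref{unweighted} is therefore at most $(8\,K+4)\,|A_t|$.
\end{proof}

\section{A lower bound for normalized solutions}
\label{sec:lower}

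\begin{prop}
\label{prop:lower}
Assume \eqref{H1}, \eqref{H2}, \eqref{H3} and $w_{x_k}(0)\ge 1/2$. Then
\[
\|w\|_{L^\infty(B_1)}\ge \delta,
\]
for a constant $\delta=\delta(N,K)\in(0,1]$.
\end{prop}
\begin{proof}
We introduce the function
\[
m(t)=\int v_t\,dx=\int_t^{+\infty}|A_s|\,ds,\qquad t\ge \frac14.
\]
It is Lipschitz, with $m'(t)=-|A_t|$ for almost every $t$. It is positive for $t<1/2$, because then $v_t(0)>0$. We estimate $m(1/4)$ from both sides.
\vskip.2cm\noindent
{\bf Step 1: estimate from below.} By H\"older's inequality, \eqref{sobolev} and \eqref{unweighted},
\[
m(t)^2\le |A_t|\,\int v_t^2\,dx\le |A_t|^{1+\frac1N}\,\|v_t^2\|_{L^{N/(N-1)}(B_1)}\le 12\,K\,N\,C_N\,|A_t|^{2+\frac1N}.
\]
With $\theta=1/(2\,N+1)$, this says that $|A_t|\ge c\,m(t)^{1-\theta}$ for some $c=c(N,K)>0$. The function $m^\theta$ is locally Lipschitz on $[1/4,1/2)$, and almost everywhere on this interval
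\[
(m^\theta)'(t)=-\theta\,m(t)^{\theta-1}\,|A_t|\le -c\,\theta.
\]
Integrating, we obtain
\[
m(1/4)\ge \left(\frac{c\,\theta}{4}\right)^{\frac1\theta}.
\]
{\bf Step 2: estimate from above.} Let $v=v_{1/4}$. We use that $4\,w_{x_k}>1$ where $v>0$, integrate by parts and apply \eqref{unweighted}:
\[
\int v^2\,dx\le 4\,\int w_{x_k}\,v^2\,dx=-4\,\int w\,(v^2)_{x_k}\,dx\le 48\,K\,|B_1|\,\|w\|_{L^\infty(B_1)}.
\]
Hence $m(1/4)^2\le 48\,K\,|B_1|^2\,\|w\|_{L^\infty(B_1)}$. Together with Step 1, this proves the statement.
\end{proof}

\section{A Lipschitz estimate}
\label{sec:lip}

We return to the solution $u_\varepsilon$ of \eqref{EL}, which we denote by $u$ in this section.

\begin{prop}
\label{prop:lip}
There is $C=C(N,p_N)>0$ such that
\[
\max_{1\le i\le N}\|u_{x_i}\|^{p_i}_{L^\infty(B_{R/2})}\le 2^{p_N}\,\varepsilon+C\,\max_{1\le i\le N}\left(\frac{\|u\|_{L^\infty(B_R)}}{R}\right)^{p_i}.
\]
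\end{prop}
\begin{proof}
We set
\[
W(x)=\max_{1\le i\le N}|u_{x_i}(x)|^{p_i},\qquad d(x)=1-\frac{|x|}{R},\qquad S=\max_{\overline{B_R}}\,\big(d^{\,p_N}\,W\big).
\]
Since $W\le 2^{p_N}\,S$ on $B_{R/2}$, it is enough to estimate $S$, and we may suppose $S>\varepsilon$.
\vskip.2cm\noindent
{\bf Step 1: choice of the point.} Let $z$ be a point where $S$ is attained. Then $0<d(z)\le 1$. We set
\[
\lambda=2\,W(z)>\varepsilon,\qquad \sigma=1-2^{-1/p_N},\qquad r=\sigma\,d(z)\,R.
\]
If $|x-z|\le r$, then $d(x)\ge (1-\sigma)\,d(z)=2^{-1/p_N}\,d(z)$. So $x\in B_R$, and the maximality of $z$ gives
\begin{equation}
\label{doubling}
W(x)\le \lambda,\qquad \mbox{ for } |x-z|\le r.
\end{equation}
We also fix an index $k$ with $|u_{x_k}(z)|^{p_k}=W(z)=\lambda/2$.
\vskip.2cm\noindent
{\bf Step 2: rescaling.} Let $\ell_i=\lambda^{1/p_i}$ and $\rho=r\,\min_i \ell_i$. For $y\in\overline{B_1}$ we define
\[
T(y)=z+\left(\frac{\rho}{\ell_1}\,y_1,\dots,\frac{\rho}{\ell_N}\,y_N\right),\qquad w(y)=\pm\frac{u(T(y))}{\rho},
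\]
where the sign is that of $u_{x_k}(z)$. Then $|T(y)-z|\le r$ and $w_{y_i}=\pm (u_{x_i}\circ T)/\ell_i$. By \eqref{doubling} and the choice of $k$,
\[
|w_{y_i}|\le 1\ \mbox{ for } i=1,\dots,N,\qquad w_{y_k}(0)=2^{-1/p_k}\ge \frac12.
\]
Under the change of variables $x=T(y)$ we have $\partial_{x_i}=(\ell_i/\rho)\,\partial_{y_i}$. Since $g''_{i,\varepsilon}$ is even, \eqref{differentiated} becomes, up to a constant factor, equation \eqref{H1} with
\[
a_i=\frac{\ell_i^2}{\lambda}\,g''_{i,\varepsilon}(\ell_i\,w_{y_i})=\ell_i^{2-p_i}\,g''_{i,\varepsilon}(\ell_i\,w_{y_i}).
\]
As $\varepsilon<\lambda$, we have $\varepsilon^{2/p_i}<\ell_i^2$. Thus \eqref{gsecond} yields
\[
|w_{y_i}|^{p_i-2}\le a_i\le (p_i-1)\,2^{\frac{p_i-2}{2}}.
\]
Consequently \eqref{H2} and \eqref{H3} hold with $K=4^{p_N}$.
\vskip.2cm\noindent
{\bf Step 3: conclusion.} Proposition \ref{prop:lower} gives $\|u\|_{L^\infty(B_R)}\ge \delta\,\rho$, with $\delta=\delta(N,p_N)\in(0,1]$. If $i$ is an index for which $\ell_i$ is smallest, this means that
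\[
d(z)\,\lambda^{1/p_i}\le \frac{\|u\|_{L^\infty(B_R)}}{\delta\,\sigma\,R}.
\]
Since $d(z)\le 1$, $\delta\,\sigma\le 1$ and $p_i\le p_N$, we arrive at
\[
S\le d(z)^{p_N}\,\lambda\le \Big(d(z)\,\lambda^{1/p_i}\Big)^{p_i}\le \frac{1}{(\delta\,\sigma)^{p_N}}\,\left(\frac{\|u\|_{L^\infty(B_R)}}{R}\right)^{p_i}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:proof}

By Proposition \ref{prop:lip} and the first part of Lemma \ref{lm:approx}, for $j=1,\dots,N$ we have
\[
\|(u_\varepsilon)_{x_j}\|^{p_j}_{L^\infty(B_{R/2})}\le 2^{p_N}\,\varepsilon+C\,\max_{1\le i\le N}\left(\frac{\|U\|_{L^\infty(B_{2R})}}{R}\right)^{p_i}.
\]
The $L^\infty(B_{R/2})$ norm is lower semicontinuous under weak convergence in $L^{p_j}(B_R)$. Letting $\varepsilon\to 0$ along the sequence of Lemma \ref{lm:approx}, we obtain \eqref{main}. Every compact subset of $\Omega$ is covered by finitely many balls $B_{R/2}(x_0)$ with $B_{2R}(x_0)\Subset\Omega$, hence $\nabla U\in L^\infty_{\rm loc}(\Omega)$.\hfill$\square$
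\vskip.2cm
As \eqref{main} contains no additive constant, it also gives a Liouville property.

\begin{coro}
Assume $2\le p_1\le\dots\le p_N$ and let $U$ be a local minimizer of $\mathfrak{F}_{\mathbf{p}}$ in $\mathbb{R}^N$. If $\|U\|_{L^\infty(B_R)}=o(R)$ as $R\to+\infty$, then $U$ is constant.
\end{coro}
\begin{proof}
Let $R\to+\infty$ in \eqref{main}.
\end{proof}

\end{document}
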